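\documentclass[11pt]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm,esint}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cC}{\mathcal{C}}
\DeclareMathOperator{\cof}{cof}
\renewcommand{\Re}{\operatorname{Re}}

\title{\bf\Large Power-law stiffening of randomly warped membranes\\ at every roughness exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study a thin elastic sheet whose stress-free shape is a Gaussian surface with spectral density $|k|^{-2-2H}$. Ko\v{s}mrlj and Nelson predicted that its effective bending rigidity at scale $L$ is of order $L^H$. For clamped sheets, we prove the lower bound with this exponent for every $H\in(0,2)$, including the case $H=1$ of frozen thermal undulations. We prove the matching upper bound for $H\in(1,2)$. For periodic boundary conditions, we show that the rigidity diverges at an algebraic rate for every $H\in(0,2)$. None of the results requires a small parameter.
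\end{abstract}

\section{Introduction}

\subsection{Motivation and summary}

This paper concerns the large-scale linear response of a thin elastic sheet with a random stress-free shape. Such a sheet is harder to bend than a flat one, because it cannot be bent across a corrugation without being stretched. When there are corrugations on all scales, this effect accumulates, and the effective elastic constants depend on the scale at which they are measured. This \emph{anomalous elasticity} was first predicted for thermally fluctuating membranes by Nelson and Peliti~\cite{NP}; see~\cite{LR} for a review.

Ko\v{s}mrlj and Nelson~\cite{KN13,KN14} introduced a zero-temperature version, the \emph{warped membrane}. Its stress-free shape is the graph of a frozen Gaussian field with spectral density $|k|^{-d_h}$. We write $d_h=2+2H$. On the basis of a self-consistent screening approximation and of simulations, they predicted that the bending rigidity and the Young modulus at scale $L$ satisfy
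\begin{equation}\label{e.KN}
\kappa_R\asymp L^{H},\qquad Y_R\asymp L^{-H}.
\end{equation}
Their main example is $H=1$, which describes a fluid membrane whose thermal undulations have been frozen by rapid polymerization.

This is a homogenization problem with no separation of scales. Perturbation theory around the flat sheet is an expansion in powers of $L^{2H}$, and~\eqref{e.KN} asserts that the rigidity is the square root of the first correction. Unless $H$ is small, each dyadic scale changes the rigidity by a factor which is not close to one.

Our results are as follows.
\begin{itemize}
\item Theorem~\ref{t.lower} gives $\kappa_R\geq cL^H$ for a clamped sheet and every $H\in(0,2)$, with the predicted dependence on the material constants.
\item Theorem~\ref{t.sharp} gives the two-sided law for clamped sheets and $H\in(1,2)$. It holds for localized loads, uniformly in the size and shape of the sheet.
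\item Theorem~\ref{t.periodic} treats the periodic boundary conditions used in~\cite{KN13}. For every $H\in(0,2)$, it places the rigidity between $L^\alpha$ and $L^{2H-\alpha}$ for some $\alpha>0$.
\end{itemize}

The first two theorems rest on one observation. In the complex form of the shell equations, which goes back to Novozhilov~\cite{No}, the shape enters through a symmetric operator. Adding a \emph{convex} function to the shape changes this operator by a term of one sign. The integral of the response over the amplitude of the convex function is therefore bounded independently of the rest of the shape. This is the spectral averaging principle from the theory of random Schr\"odinger operators~\cite{We,SW,CH}. We apply it with a smoothed cone, whose amplitude in the Gaussian field has just the variance needed for~\eqref{e.KN}.

A torus carries no nonconstant convex function, so the third theorem needs another argument. We bound the rigidity from both sides by a pair of dual energies, as in~\cite{FP}, and prove that a combination of the two contracts at each dyadic scale. Deriving a small algebraic rate from such a contraction is familiar in quantitative homogenization~\cite{AS}. Here the contraction comes from an explicit test field, built from the largest scale downward.

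The mathematical literature on the homogenization of shells, for instance~\cite{HV,HMP}, deals with periodic oscillations on one scale. We have not found a published proof of a power law for warped membranes. The closest rigorous work concerns diffusion in an incompressible random flow, where the stream function plays the role of the shape. The logarithmic case was treated in~\cite{CHT,CMOW}. Armstrong, Bou-Rabee and Kuusi~\cite{ABK} obtained the predicted power law, with quenched estimates, when the Hurst exponent is sufficiently small. The idea of building approximate correctors from independent frequency shells, which we use in Section~\ref{s.iteration}, appears in~\cite{CMOW}, where the iteration runs from small to large scales.

\subsection{The model and the main results}

We write $B_r\subseteq\R^2$ for the open disc of radius $r$ centered at the origin. For a symmetric $2\times2$ matrix $M$, we set $\cof M:=(\operatorname{tr}M)I-M$. This matrix has the same eigenvalues as $M$. We use the Frobenius norm and inner product, and define
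\[
[a,b]:=\cof\nabla^2a:\nabla^2b=[b,a].
\]
Since the rows of $\cof\nabla^2a$ are divergence-free,
\begin{equation}\label{e.bracket}
[a,b]=\nabla\cdot(\cof\nabla^2a\,\nabla b)=\nabla\cdot\nabla\cdot(b\cof\nabla^2a).
\end{equation}

Let $h$ be the stress-free shape and $p$ a transverse load. The deflection $f$ and the Airy stress function $\chi$ solve the linearized shallow shell equations~\cite[(16)]{KN13},
\[
\kappa\Delta^2f-[h,\chi]=p,\qquad \Delta^2\chi+Y[h,f]=0,
\]
where $\kappa$ and $Y$ are the bending rigidity and Young modulus of the material. Replacing $(h,\chi,p)$ by $(\sqrt{\kappa/Y}\,h,\sqrt{\kappa Y}\,\chi,\kappa p)$, we reduce to
\begin{equation}\label{e.shell}
\Delta^2f-[h,\chi]=p,\qquad \Delta^2\chi+[h,f]=0.
\end{equation}
Thus heights are measured in units of the thickness, and rigidities in units of $\kappa$.

Fix $H\in(0,2)$ and an amplitude $A>0$. With $W$ a real white noise on $\R^2$, we set
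\begin{equation}\label{e.h}
h(x):=A\int_{|k|\leq1}\bigl(1+k\cdot x-\cos(k\cdot x)-\sin(k\cdot x)\bigr)|k|^{-1-H}\,W(dk).
\end{equation}
This is a smooth Gaussian field with spectral density $A^2|k|^{-2-2H}$ and an ultraviolet cutoff at the unit scale. We have normalized it so that $h(0)=0$ and $\nabla h(0)=0$. Only its Hessian, which is stationary, enters~\eqref{e.shell}.

Given a bounded open set $U$, we seek $f,\chi\in H^2_0(U)$. For simply connected $U$, these are the usual conditions for a clamped edge with no in-plane traction. The function $u:=f+i\chi$ is characterized by
\begin{equation}\label{e.weak}
\int_U\Delta u\,\Delta\bar v-i\int_U\cof\nabla^2h\,\nabla u\cdot\nabla\bar v=\langle p,\bar v\rangle,\qquad\forall v\in H^2_0(U;\mathbb C).
\end{equation}
The Lax--Milgram lemma gives a unique solution for each real $p\in H^{-2}(U)$. Taking $v=u$, we find that the \emph{compliance} satisfies
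\begin{equation}\label{e.compliance}
\cC(U,p):=\langle p,f\rangle=\int_U|\Delta f|^2+|\Delta\chi|^2.
\end{equation}
As in~\cite{KN13}, the effective rigidity is defined through the mean response. A flat disc of radius $L$ under unit pressure has compliance $\pi L^6/192$, so we define $\kappa_R(L)$ by
\[
\E\bigl[\cC(B_L,1)\bigr]=\frac{\pi L^6}{192\,\kappa_R(L)}.
\]

The first result bounds the response to an arbitrary load in divergence form. For $r\geq1$, let
\[
\Lambda_H(r):=\begin{cases}r^{1-H}&\text{if }0<H<1,\\ \sqrt{\log(2r)}&\text{if }H=1,\\ 1&\text{if }1<H<2.\end{cases}
\]

\begin{theorem}[Stiffening with the predicted exponent]\label{t.lower}
Let $H\in(0,2)$. There exists $C(H)<\infty$ such that, for every $A>0$, every $1\leq\ell\leq L$, every open $U\subseteq B_L$ and every $X\in L^2(\R^2;\R^2)$ vanishing outside $B_\ell$,
\begin{equation}\label{e.lower}
\E\bigl[\cC(U,\nabla\cdot X)\bigr]\leq CA^{-1}\ell^{2-H}\Lambda_H(L/\ell)\,\|X\|_{L^2}^2.
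\end{equation}
In particular, $\kappa_R(L)\geq cAL^H$ for every $L\geq1$, with $c(H)>0$.
\end{theorem}

The last assertion is the case $\ell=L$ and $X=\frac12x\mathbf 1_{B_L}$. Since the compliance is nonnegative, Markov's inequality turns~\eqref{e.lower} into a bound for typical realizations of the shape.

\begin{theorem}[The two-sided law]\label{t.sharp}
Let $H\in(1,2)$. Let $X_0\in L^2(\R^2;\R^2)$ vanish outside $B_1$, and suppose that $\nabla\cdot X_0$ is not identically zero in $B_1$. Set $X_\ell:=\ell^{-1}X_0(\cdot/\ell)$. There exist $c,C\in(0,\infty)$, depending only on $H$ and $X_0$, such that
\begin{equation}\label{e.sharp}
cA^{-1}\ell^{2-H}\leq\E\bigl[\cC(U,\nabla\cdot X_\ell)\bigr]\leq CA^{-1}\ell^{2-H}
\end{equation}
whenever $\ell\geq1$, $A\ell^H\geq1$ and $U$ is a bounded open set containing $B_\ell$. In particular,
\[
cAL^H\leq\kappa_R(L)\leq CAL^H\qquad\text{if }L\geq1\text{ and }AL^H\geq1.
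\]
\end{theorem}

The condition $A\ell^H\geq1$ says that the corrugation at scale $\ell$ is higher than the sheet is thick. In the original units, the theorem says that the rigidity is comparable to $\sqrt{\kappa Y}$ times the height of that corrugation.

We turn to the periodic setting. For $L\geq1$, we work on the torus $(\R/2\pi L\Z)^2$ with
\begin{equation}\label{e.hper}
h(x):=\frac AL\sum_{k\in L^{-1}\Z^2,\ 0<|k|\leq1}|k|^{-1-H}\bigl(\cos(k\cdot x)+\sin(k\cdot x)\bigr)\xi_k,
\end{equation}
where the $\xi_k$ are independent standard Gaussians. For $q\in L^{-1}\Z^2\setminus\{0\}$, let $(f,\chi)$ be the mean-zero periodic solution of~\eqref{e.shell} with $p=\cos(q\cdot x)$. Following~\cite[(20)]{KN13}, we define $\kappa_R^{\rm per}(q)$ by
\[
\E\fint pf=\frac1{2\kappa_R^{\rm per}(q)|q|^4}.
\]

\begin{theorem}[Algebraic stiffening on the torus]\label{t.periodic}
Let $H\in(0,2)$ and $A>0$. There exist $\alpha(H)>0$ and $c,C\in(0,\infty)$, depending only on $H$ and $A$, such that, for every $L\geq1$ and every $q\in L^{-1}\Z^2$ with $0<|q|\leq1$,
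\[
c|q|^{-\alpha}\leq\kappa_R^{\rm per}(q)\leq C|q|^{-(2H-\alpha)}.
\]
\end{theorem}

\begin{remark}[The Young modulus]
An incompatible in-plane strain appears as a source in the second equation of~\eqref{e.shell}. Multiplying $u$ by $i$ shows that the response of $\chi$ to this source equals the response of $f$ to the same load. If $Y_R$ is defined by the mean of this response, then $Y_R/Y=\kappa/\kappa_R$ exactly. Each theorem therefore has a counterpart for $Y_R$.
\end{remark}

\begin{remark}[Fluctuations of the normal]
In the harmonic approximation at temperature $T$, the modes with $|q|\leq1$ contribute
\[
T(2\pi L)^{-2}\sum_{0<|q|\leq1}\kappa_R^{\rm per}(q)^{-1}|q|^{-2}
\]
to the mean square of $\nabla f$. For a flat sheet this grows like $\log L$. By Theorem~\ref{t.periodic}, it is bounded uniformly in $L$ for every warped sheet.
\end{remark}

These results fall short of the full prediction~\eqref{e.KN} in two respects. For clamped sheets with $H\leq1$, we do not prove the matching upper bound on the rigidity. Our argument needs the slope of $h$ to be dominated by its longest wavelengths, and this fails by a logarithm at $H=1$. On the torus, we do not identify the exponent.

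Throughout the proofs, $c$ and $C$ are positive constants which may change from line to line. They depend only on $H$ unless we say otherwise.

\section{A convex component of the random surface}

In this section we split off from $h$ an independent Gaussian multiple of a function which is convex on $B_L$ and strongly convex on $B_\ell$.

\begin{lemma}\label{l.cone}
Let $1\leq\ell\leq L$. There is a deterministic smooth function $\varphi$ such that
\begin{equation}\label{e.convex}
\nabla^2\varphi\geq0\ \text{ in }B_L\qquad\text{and}\qquad\frac1{2\ell}I\leq\nabla^2\varphi\leq\frac4\ell I\ \text{ in }B_\ell,
\end{equation}
and the field~\eqref{e.h} can be written as $h=g+t\varphi$. Here $g$ is a centered Gaussian field, and $t$ is a centered Gaussian variable independent of $g$ whose standard deviation $\sigma$ satisfies
\begin{equation}\label{e.sigma}
\frac{cA\ell^{H-1}}{\Lambda_H(L/\ell)}\leq\sigma\leq CA\ell^{H-1}.
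\end{equation}
\end{lemma}

\begin{proof}
\emph{Step 1.} We construct $\varphi$. For $r>0$, polar coordinates give
\[
Q_r(x):=\int_{\R^2}\frac{k\otimes k}{|k|^3}(1-r|k|)_+\cos(k\cdot x)\,dk=\frac1r\int_{S^1}e\otimes e\ \psi\Bigl(\frac{e\cdot x}r\Bigr)\,de,
\]
where
\[
\psi(y):=\int_0^1(1-s)\cos(sy)\,ds=\frac{1-\cos y}{y^2}.
\]
We have $0\leq\psi\leq\frac12$, and $\psi\geq\frac14$ on $[-1,1]$. Since $\int_{S^1}e\otimes e\,de=\pi I$, it follows that
\[
0\leq Q_r\leq\frac\pi{2r}I\ \text{ in }\R^2,\qquad Q_r\geq\frac\pi{4r}I\ \text{ in }B_r.
\]
Define
\[
m(k):=\frac{(1-\ell|k|)_++(1-L|k|)_+}{|k|^3}\,\mathbf 1_{\{|k|>1/(32L)\}},\qquad\varphi(x):=\int_{\R^2}(1-\cos(k\cdot x))\,m(k)\,dk.
\]
The difference between $\nabla^2\varphi$ and $Q_\ell+Q_L$ has operator norm at most
\[
2\int_{|k|\leq1/(32L)}\frac{dk}{|k|}=\frac\pi{8L}.
\]
Hence $Q_\ell\leq\nabla^2\varphi\leq\frac{9\pi}{8\ell}I$ in $B_L$, which gives~\eqref{e.convex}.

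\smallskip
\emph{Step 2.} We decompose the field. The function $m$ is even and supported in the unit disc. Set
\[
\sigma^{-2}:=A^{-2}\int m(k)^2|k|^{2+2H}\,dk,\qquad t:=\sigma^2A^{-1}\int m(k)|k|^{1+H}\,W(dk).
\]
Then $\E[t^2]=\sigma^2$ and $\E[h(x)t]=\sigma^2\varphi(x)$. Thus $g:=h-t\varphi$ is uncorrelated with $t$, and hence independent of it. Since $m\leq2|k|^{-3}$,
\[
A^2\sigma^{-2}\leq C\int_{1/(32L)}^{1/\ell}s^{2H-3}\,ds\leq C\ell^{2-2H}\Lambda_H(L/\ell)^2.
\]
Since $m\geq\frac12|k|^{-3}$ for $\frac1{4\ell}\leq|k|\leq\frac1{2\ell}$, we also have $A^2\sigma^{-2}\geq c\ell^{2-2H}$. This proves~\eqref{e.sigma}.
\end{proof}

\section{Averaging over the curvature}

We next study the compliance along the line of shapes $g+t\varphi$. The following lemma is deterministic. Its first part bounds the integral of the compliance in $t$. Its second part shows that a fixed amount of this integral comes from a specified interval.

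\begin{lemma}\label{l.average}
Let $U$ be bounded and open, and let $g,\varphi\in C^\infty(\R^2)$ with $\nabla^2\varphi\geq0$ in $U$. For $v\in H^2_0(U;\mathbb C)$, write
\[
b(v):=\int_U\cof\nabla^2\varphi\,\nabla v\cdot\nabla\bar v\geq0.
\]
Suppose that the real load $p$ satisfies $|\langle p,v\rangle|^2\leq S\,b(v)$ for all such $v$. Let $\gamma(t)$ be the compliance $\cC(U,p)$ for the shape $g+t\varphi$. Then
\begin{equation}\label{e.sumrule}
\int_\R\gamma(t)\,dt\leq\pi S.
\end{equation}
Suppose in addition that $w\in C_c^\infty(U)$ is real, that $\langle p,w\rangle=1$, and that
\begin{equation}\label{e.R}
\Bigl|\int_U\cof\nabla^2g\,\nabla v\cdot\nabla w\Bigr|^2\leq R\,b(v),\qquad\forall v\in H^2_0(U;\mathbb C).
\end{equation}
Given $\tau>0$, set $D:=\tau^{-1}\|\Delta w\|_{L^2}^2+2b(w)+2\tau^{-2}R$. Then
\begin{equation}\label{e.window}
\int_{|t|\leq\tau\sqrt{2SD}}\gamma(t)\,dt\geq\frac\pi{2D}.
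\end{equation}
\end{lemma}

\begin{proof}
\emph{Step 1.} We continue the solution to complex values of $t$. For $z\in\mathbb C$, let $u_z\in H^2_0(U;\mathbb C)$ solve
\begin{equation}\label{e.uz}
\int_U\Delta u_z\,\Delta\bar v+\int_U\bigl(z\cof\nabla^2\varphi-i\cof\nabla^2g\bigr)\nabla u_z\cdot\nabla\bar v=\langle p,\bar v\rangle,\qquad\forall v\in H^2_0(U;\mathbb C).
\end{equation}
On the diagonal, the real part of this form is $\|\Delta v\|_{L^2}^2+(\Re z)\,b(v)$. As $U$ is bounded, the form is coercive on a half-plane $\{\Re z>-\varepsilon\}$, for some $\varepsilon>0$. Therefore $F(z):=\langle p,u_z\rangle$ is holomorphic on this half-plane. Taking $v=u_z$ gives
\begin{equation}\label{e.ReF}
\Re F(z)=\|\Delta u_z\|_{L^2}^2+(\Re z)\,b(u_z).
\end{equation}
A comparison with~\eqref{e.weak} shows that $\Re F(-it)=\gamma(t)$ for real $t$.

\smallskip
\emph{Step 2.} We prove~\eqref{e.sumrule}. For $\tau>0$, the assumption on $p$ and~\eqref{e.ReF} give
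\[
(\Re F(\tau))^2\leq S\,b(u_\tau)\leq S\tau^{-1}\Re F(\tau),
\]
so that $\tau\Re F(\tau)\leq S$. The function $\Re F$ is harmonic and nonnegative in the right half-plane, and continuous up to the imaginary axis. By the Herglotz representation, it is the Poisson integral of its boundary values plus a multiple of $\Re z$. The multiple is zero, because $\Re F(\tau)\to0$ as $\tau\to\infty$. Hence
\begin{equation}\label{e.poisson}
\frac1\pi\int_\R\frac{\tau^2}{\tau^2+t^2}\,\gamma(t)\,dt=\tau\Re F(\tau)\leq S.
\end{equation}
We let $\tau\to\infty$ and use monotone convergence.

\smallskip
\emph{Step 3.} We prove~\eqref{e.window}. Take $z=\tau$ and $v=w$ in~\eqref{e.uz}. By~\eqref{e.R}, the Cauchy--Schwarz inequality and~\eqref{e.ReF},
\[
1\leq\|\Delta u_\tau\|_{L^2}\|\Delta w\|_{L^2}+b(u_\tau)^{1/2}\bigl(\tau b(w)^{1/2}+R^{1/2}\bigr)\leq\bigl(\tau D\,\Re F(\tau)\bigr)^{1/2}.
\]
Combining this with~\eqref{e.poisson} and~\eqref{e.sumrule}, we obtain, for every $T>0$,
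\[
\frac1D\leq\frac1\pi\int_{|t|\leq T}\gamma(t)\,dt+\frac{\tau^2S}{T^2}.
\]
The choice $T=\tau\sqrt{2SD}$ gives~\eqref{e.window}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.lower}]
Write $h=g+t\varphi$ as in Lemma~\ref{l.cone}, and let $p=\nabla\cdot X$. The bounds~\eqref{e.convex} also hold for $\cof\nabla^2\varphi$, so
\[
|\langle p,v\rangle|^2\leq\|X\|_{L^2}^2\int_{B_\ell\cap U}|\nabla v|^2\leq2\ell\,\|X\|_{L^2}^2\,b(v).
\]
For each realization of $g$, Lemma~\ref{l.average} therefore applies with $S=2\ell\|X\|_{L^2}^2$. The variable $t$ is independent of $g$, and its density is at most $1/(\sqrt{2\pi}\,\sigma)$. By~\eqref{e.sumrule} and~\eqref{e.sigma},
\[
\E\bigl[\cC(U,p)\mid g\bigr]\leq\frac{\pi S}{\sqrt{2\pi}\,\sigma}\leq CA^{-1}\ell^{2-H}\Lambda_H(L/\ell)\,\|X\|_{L^2}^2.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.sharp}]
In this proof, constants may also depend on $X_0$. Choose $L$ such that $U\subseteq B_L$. Since $\Lambda_H=1$ and $\|X_\ell\|_{L^2}=\|X_0\|_{L^2}$, the upper bound in~\eqref{e.sharp} follows from Theorem~\ref{t.lower}.

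For the lower bound, write $h=g+t\varphi$ as before and set
\[
p:=\nabla\cdot X_\ell,\qquad\tau:=A\ell^{H-1}.
\]
By~\eqref{e.sigma}, we have $c\tau\leq\sigma\leq C\tau$. As in the previous proof, we may take $S=C\ell$.

\smallskip
\emph{Step 1.} We choose the test function. By the assumption on $X_0$, there is a real $w_0\in C_c^\infty(B_1)$ with $-\int X_0\cdot\nabla w_0=1$. Then $w:=w_0(\cdot/\ell)$ satisfies
\[
\langle p,w\rangle=1,\qquad\|\nabla^2w\|_{L^2}^2=\|\Delta w\|_{L^2}^2\leq C\ell^{-2},\qquad b(w)\leq C\ell^{-1}.
\]
The symmetry of the bracket and~\eqref{e.bracket} allow us to move one derivative off $g$:
\[
\int_U\cof\nabla^2g\,\nabla v\cdot\nabla w=-\int_Uv\,[g,w]=\int_U\cof\nabla^2w\,\nabla g\cdot\nabla v.
\]
Thus~\eqref{e.R} holds with
\[
R:=2\ell\int_{B_\ell}|\nabla^2w|^2|\nabla g|^2.
\]

\emph{Step 2.} We estimate $R$. Since $g$ and $t$ are centered and independent, for $x\in B_\ell$ we have
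\[
\E|\nabla g(x)|^2\leq\E|\nabla h(x)|^2\leq CA^2\int_{\R^2}\min\{1,\ell^2|k|^2\}\,|k|^{-2H}\,dk\leq C\tau^2.
\]
The integral converges because $1<H<2$. Hence $\E[R]\leq C\tau^2\ell^{-1}$. By Markov's inequality, there is an event $G$ of probability at least $\frac12$, depending only on $g$, on which $R\leq C\tau^2\ell^{-1}$. Since $\tau\ell=A\ell^H\geq1$, on this event
\[
D\leq C\tau^{-1}\ell^{-2}+C\ell^{-1}\leq C\ell^{-1}\qquad\text{and}\qquad SD\leq C.
\]

\emph{Step 3.} We conclude. On $G$, the estimate~\eqref{e.window} gives
\[
\int_{|t|\leq C\tau}\gamma(t)\,dt\geq c\ell.
\]
As $\sigma$ is comparable to $\tau$, the density of $t$ is at least $c/\tau$ on this interval. Therefore
\[
\E\bigl[\cC(U,p)\bigr]\geq\mathbb P[G]\,\frac{c\ell}\tau\geq cA^{-1}\ell^{2-H}.
\]
This proves~\eqref{e.sharp}. The assertion about $\kappa_R(L)$ is the case $\ell=L$, $U=B_L$ and $X_0=\frac12x\mathbf 1_{B_1}$, for which $p=L^{-2}$ in $U$.
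\end{proof}

\section{Iteration over the scales}\label{s.iteration}

In this section we prove Theorem~\ref{t.periodic}. The field $h$ is now given by~\eqref{e.hper}. Both bounds will follow from the construction of pairs $(w,M)$, consisting of a function and a symmetric matrix field, for which
\[
[h,w]+\nabla\cdot\nabla\cdot M
\]
is prescribed and $|\nabla^2w|^2+|M|^2$ is small. We start with a pair adapted to the longest wavelengths of $h$ and correct it one frequency shell at a time.

\subsection{The shell decomposition}

Fix $q$ as in the theorem. Set $r_j:=2^j|q|$, and let $J\geq0$ be the largest integer with $r_J\leq1$. Let $h^{(j)}$ be the part of the sum~\eqref{e.hper} with $|k|\leq r_j$, and let $\mathcal F_j$ be the $\sigma$-algebra generated by the corresponding $\xi_k$. For $1\leq j\leq J$, the shell $h_j:=h^{(j)}-h^{(j-1)}$ is independent of $\mathcal F_{j-1}$.

The typical height and curvature of this shell are
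\[
s_j:=Ar_j^{-H}\qquad\text{and}\qquad\beta_j:=r_j^2s_j.
\]
We introduce the normalized stationary Gaussian fields
\[
\zeta_j:=\frac{h_j}{s_j},\qquad Z_j:=\frac{\cof\nabla^2h_j}{\beta_j},\qquad K_j:=\frac{\cof\nabla^2h^{(j)}}{\beta_j}.
\]
They satisfy
\begin{equation}\label{e.AR}
K_j=\rho K_{j-1}+Z_j,\qquad\rho:=2^{H-2}<1.
\end{equation}
By counting lattice points, and using $H<2$ for the last term, we get
\begin{equation}\label{e.var}
\E\bigl[\zeta_j(x)^2\bigr]\leq C,\qquad\E|Z_j(x)|^2\leq C,\qquad\E|K_j(x)|^2\leq C.
\end{equation}
The last bound also holds for $j=0$. Moreover, there is $c_0(H)>0$ such that, for every symmetric matrix $M$,
\begin{equation}\label{e.nondeg}
\E\bigl[(Z_j(x):M)^2\bigr]\geq c_0|M|^2.
\end{equation}
To see this, put $N:=Lr_{j-1}\geq1$. The left side is comparable to
\[
N^{-2}\sum_{n\in\Z^2,\ N<|n|\leq2N}\frac{(n\cdot(\cof M)n)^2}{|n|^4}.
\]
As $N\to\infty$, this Riemann sum converges to a positive definite quadratic form in $M$. For every $N\geq1$, the annulus contains lattice points on both axes and on a diagonal, and these three directions determine $M$. This gives a uniform lower bound for bounded $N$ as well.

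\subsection{Construction of the test fields}

\begin{proposition}\label{p.iteration}
There exist $\alpha(H)>0$ and $C(H,A)<\infty$ with the following property. Let $w_0$ and $M_0$ be $\mathcal F_0$-measurable real trigonometric polynomials with frequencies in $\{|k|\leq4r_0\}$, where $M_0$ takes values in the symmetric matrices. Suppose that $w_0$ is deterministic and that
\[
\mathcal E_0:=\sup_x\Bigl(\bigl(\E|M_0(x)|^4\bigr)^{1/2}+s_0^2|\nabla^2w_0(x)|^2\Bigr)<\infty.
\]
Then there are random trigonometric polynomials $w$ and $M$, with $M$ symmetric, such that
\begin{equation}\label{e.constraint}
[h,w]+\nabla\cdot\nabla\cdot M=[h^{(0)},w_0]+\nabla\cdot\nabla\cdot M_0,\qquad\E[w]=w_0,
\end{equation}
and
\begin{equation}\label{e.decay}
\sup_x\E\bigl[|\nabla^2w(x)|^2+|M(x)|^2\bigr]\leq C|q|^\alpha\mathcal E_0.
\end{equation}
\end{proposition}

\begin{proof}
\emph{Step 1.} We define the iteration. Let $\theta\in(0,1]$ be a small constant, chosen below. For $1\leq j\leq J$, set
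\begin{equation}\label{e.recursion}
\begin{aligned}
\delta_j&:=\theta\beta_j^{-1}\,Z_j:M_{j-1},\\
w_j&:=w_{j-1}+\delta_j,\\
M_j&:=M_{j-1}-\delta_j\cof\nabla^2h^{(j)}-h_j\cof\nabla^2w_{j-1}.
\end{aligned}
\end{equation}
By~\eqref{e.bracket},
\[
\nabla\cdot\nabla\cdot(M_{j-1}-M_j)=[h^{(j)},\delta_j]+[h_j,w_{j-1}]=[h^{(j)},w_j]-[h^{(j-1)},w_{j-1}].
\]
Thus $[h^{(j)},w_j]+\nabla\cdot\nabla\cdot M_j$ does not depend on $j$. By induction, $\delta_j$, $w_j$ and $M_j$ are $\mathcal F_j$-measurable, and their frequencies are at most $4r_{j-1}+2r_j=4r_j$. Also $\E[\delta_j\mid\mathcal F_{j-1}]=0$.

The correction $\delta_j$ is designed to decrease $M_{j-1}$, but it also interacts with the curvature of the coarser shells, which is unbounded. We control this interaction with a weight. For a small $a>0$ and a random field $V$, define
\[
\|V\|_j^2:=\sup_{x,y}\E\bigl[e^{a|K_j(y)|^2}|V(x)|^2\bigr],
\]
and set
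\[
\mu_j:=\|M_j\|_j^2,\qquad\nu_j:=s_j^2\|\nabla^2w_j\|_j^2.
\]
By~\eqref{e.AR} and convexity,
\begin{equation}\label{e.weight}
e^{a|K_j(y)|^2}\leq e^{a\rho|K_{j-1}(y)|^2}\,\Theta,\qquad\Theta:=\exp\Bigl(\frac{a|Z_j(y)|^2}{1-\rho}\Bigr).
\end{equation}
By~\eqref{e.var}, there is $a_0(H)>0$ such that, for $a\leq a_0$,
\begin{equation}\label{e.Theta}
\E\bigl[(\Theta-1)^2\bigr]\leq Ca^2\qquad\text{and}\qquad\E\bigl[e^{2a|K_0(y)|^2}\bigr]\leq C.
\end{equation}
In particular, $\mu_0+\nu_0\leq C\mathcal E_0$. In Steps~2 and~3, the constants do not depend on $\theta\leq1$ or $a\leq a_0$.

\smallskip
\emph{Step 2.} We show that, if $a=C_1\theta^2$ for a suitable $C_1(H)$ and $\theta$ is small, then
\begin{equation}\label{e.mu}
\mu_j\leq(1-c_0\theta)\mu_{j-1}+C\nu_{j-1}.
\end{equation}
Fix $x$ and $y$, and write $\E'$ for the conditional expectation given $\mathcal F_{j-1}$. Abbreviate
\[
M:=M_{j-1}(x),\quad K:=K_{j-1}(x),\quad P:=s_j\cof\nabla^2w_{j-1}(x),\quad Z:=Z_j(x),\quad\zeta:=\zeta_j(x).
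\]
By~\eqref{e.recursion} and~\eqref{e.AR},
\[
M_j(x)=\bigl(M-\theta(Z:M)Z\bigr)-\bigl(\theta\rho(Z:M)K+\zeta P\bigr).
\]
Under the symmetry $h_j\mapsto-h_j$, the first bracket and $\Theta$ are even, and the second bracket is odd. The cross term in $\E'[\Theta|M_j(x)|^2]$ therefore vanishes. By~\eqref{e.nondeg}, \eqref{e.var} and~\eqref{e.Theta},
\begin{align*}
\E'\bigl[\Theta\,|M-\theta(Z:M)Z|^2\bigr]&\leq(1-2c_0\theta+C\theta^2+Ca)|M|^2,\\
\E'\bigl[\Theta\,|\theta\rho(Z:M)K+\zeta P|^2\bigr]&\leq C_2\theta^2|K|^2|M|^2+C|P|^2.
\end{align*}
Take $C_1:=2C_2/(1-\rho)$ and $a:=C_1\theta^2$. Let $\theta$ be so small that $a\leq a_0$ and $C\theta^2+Ca\leq c_0\theta\leq\frac12$. Adding the two estimates and using $1+s\leq e^s$ gives
\[
\E'\bigl[\Theta|M_j(x)|^2\bigr]\leq(1-c_0\theta)\,e^{a(1-\rho)|K|^2}|M|^2+C|P|^2.
\]
We multiply by $e^{a\rho|K_{j-1}(y)|^2}$ and use the convexity inequality
\[
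e^{a\rho|K_{j-1}(y)|^2+a(1-\rho)|K_{j-1}(x)|^2}\leq\rho\,e^{a|K_{j-1}(y)|^2}+(1-\rho)\,e^{a|K_{j-1}(x)|^2}.
\]
Both weights on the right are admissible in the definition of $\|\cdot\|_{j-1}$. Taking expectations, and using~\eqref{e.weight} and $s_j\leq s_{j-1}$, we obtain~\eqref{e.mu}.

\smallskip
\emph{Step 3.} We show that, for small $\theta$,
\begin{equation}\label{e.nu}
\nu_j\leq2^{-H/2}\nu_{j-1}+C\theta^2\mu_{j-1}.
\end{equation}
By~\eqref{e.weight}, \eqref{e.Theta} and independence,
\[
\|\nabla^2w_{j-1}\|_j^2\leq(1+Ca)\|\nabla^2w_{j-1}\|_{j-1}^2\qquad\text{and}\qquad\|\delta_j\|_j^2\leq C\theta^2\beta_j^{-2}\mu_{j-1}.
\]
As $\delta_j$ has frequencies at most $4r_j$, its Hessian is its convolution on $\R^2$ with a deterministic kernel of $L^1$ norm at most $Cr_j^2$. The norm $\|V\|_j$ is unchanged when $V$ is replaced by $V(\cdot-z)$. Minkowski's inequality thus gives
\[
s_j^2\|\nabla^2\delta_j\|_j^2\leq Cs_j^2r_j^4\|\delta_j\|_j^2\leq C\theta^2\mu_{j-1}.
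\]
We now use $s_j^2=2^{-2H}s_{j-1}^2$ and the inequality $(s+s')^2\leq2^Hs^2+Cs'^2$, which is valid since $H>0$. This yields
\[
\nu_j\leq2^{-H}(1+Ca)\nu_{j-1}+C\theta^2\mu_{j-1},
\]
and~\eqref{e.nu} follows.

\smallskip
\emph{Step 4.} We combine the two estimates. Let $C_3$ be the larger of the constants in~\eqref{e.mu} and~\eqref{e.nu}. First choose $\Gamma\geq1$ such that $C_3+2^{-H/2}\Gamma\leq2^{-H/4}\Gamma$. Then decrease $\theta$ so that
\[
C_3\Gamma\theta^2\leq\tfrac12c_0\theta\qquad\text{and}\qquad1-\tfrac12c_0\theta\geq2^{-H/4}.
\]
Define $\alpha>0$ by $2^{-\alpha}=1-\frac12c_0\theta$. We obtain
\[
\mu_j+\Gamma\nu_j\leq2^{-\alpha}(\mu_{j-1}+\Gamma\nu_{j-1}).
\]
Since $2^{-J}\leq2|q|$, it follows that $\mu_J+\nu_J\leq C|q|^\alpha\mathcal E_0$.

It remains to include the last, incomplete shell $h-h^{(J)}$. It is independent of $\mathcal F_J$, and its variance is at most $CA^2$ because $r_J>\frac12$. Set
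\[
w:=w_J,\qquad M:=M_J-(h-h^{(J)})\cof\nabla^2w_J.
\]
Then~\eqref{e.constraint} follows from Step~1 and~\eqref{e.bracket}. Since $s_J\geq A$ and the weight is at least one,
\[
\E\bigl[|\nabla^2w(x)|^2+|M(x)|^2\bigr]\leq C(1+A^{-2})(\mu_J+\nu_J).
\]
This proves~\eqref{e.decay}.
\end{proof}

\subsection{The two bounds on the rigidity}

\begin{proof}[Proof of Theorem~\ref{t.periodic}]
Constants may now depend on $A$. Let $(f,\chi)$ solve~\eqref{e.shell} with $p=\cos(q\cdot x)$. As in~\eqref{e.compliance}, and after an integration by parts,
\[
\cC:=\fint pf=\fint|\nabla^2f|^2+|\nabla^2\chi|^2.
\]

\emph{Step 1.} For the lower bound on the rigidity, we apply Proposition~\ref{p.iteration} with $w_0=0$ and $M_0=-|q|^{-2}pI$. Then $\mathcal E_0\leq C|q|^{-4}$ and $[h,w]+\nabla\cdot\nabla\cdot M=p$. We test this identity with $f$. By~\eqref{e.bracket} and the second equation of~\eqref{e.shell},
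\[
\cC=\fint w[h,f]+M:\nabla^2f=\fint-\nabla^2w:\nabla^2\chi+M:\nabla^2f\leq\cC^{1/2}\Bigl(\fint|\nabla^2w|^2+|M|^2\Bigr)^{1/2}.
\]
By~\eqref{e.decay}, we get $\E[\cC]\leq C|q|^{\alpha-4}$, which means that $\kappa_R^{\rm per}(q)\geq c|q|^{-\alpha}$.

\smallskip
\emph{Step 2.} For the upper bound, we apply the proposition with $w_0=p$ and $M_0=-p\cof\nabla^2h^{(0)}$. By~\eqref{e.var}, we have $\mathcal E_0\leq C\beta_0^2\leq C|q|^{4-2H}$. By~\eqref{e.bracket}, we have $[h,w]+\nabla\cdot\nabla\cdot M=0$. Testing the first equation of~\eqref{e.shell} with $w$ gives
\[
\fint pw=\fint\nabla^2f:\nabla^2w-\chi[h,w]=\fint\nabla^2f:\nabla^2w+\nabla^2\chi:M.
\]
Since $\E[w]=p$, the expectation of the left side is $\frac12$. The Cauchy--Schwarz inequality and~\eqref{e.decay} then yield
\[
\tfrac14\leq C|q|^{4-2H+\alpha}\,\E[\cC].
\]
This is the bound $\kappa_R^{\rm per}(q)\leq C|q|^{-(2H-\alpha)}$.
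\end{proof}

{\small
\begin{thebibliography}{99}

\bibitem{ABK} S.~Armstrong, A.~Bou-Rabee and T.~Kuusi. Superdiffusion and anomalous regularization in self-similar random incompressible flows. arXiv:2601.22142.

\bibitem{AS} S.~N.~Armstrong and C.~K.~Smart. Quantitative stochastic homogenization of convex integral functionals. \emph{Ann. Sci. \'Ec. Norm. Sup\'er.} 49 (2016), 423--481.

\bibitem{CHT} G.~Cannizzaro, L.~Haunschmid-Sibitz and F.~Toninelli. $\sqrt{\log t}$-superdiffusivity for a Brownian particle in the curl of the 2D GFF. \emph{Ann. Probab.} 50 (2022), 2475--2498.

\bibitem{CMOW} G.~Chatzigeorgiou, P.~Morfe, F.~Otto and L.~Wang. The Gaussian free-field as a stream function: asymptotics of effective diffusivity in infra-red cut-off. arXiv:2212.14244.

\bibitem{CH} J.-M.~Combes and P.~D.~Hislop. Localization for some continuous, random Hamiltonians in $d$-dimensions. \emph{J. Funct. Anal.} 124 (1994), 149--180.

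\bibitem{FP} A.~Fannjiang and G.~Papanicolaou. Convection enhanced diffusion for periodic flows. \emph{SIAM J. Appl. Math.} 54 (1994), 333--408.

\bibitem{HMP} P.~Hern\'andez-Llanos, R.~Mahadevan and R.~Prakash. Homogenized moderately wrinkled shell theory from 3D Koiter's linear elasticity. arXiv:2601.11384.

\bibitem{HV} P.~Hornung and I.~Vel\v{c}i\'c. Derivation of a homogenized von-K\'arm\'an shell theory from 3D elasticity. \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 32 (2015), 1039--1070.

\bibitem{KN13} A.~Ko\v{s}mrlj and D.~R.~Nelson. Mechanical properties of warped membranes. \emph{Phys. Rev. E} 88 (2013), 012136.

\bibitem{KN14} A.~Ko\v{s}mrlj and D.~R.~Nelson. Thermal excitations of warped membranes. \emph{Phys. Rev. E} 89 (2014), 022126.

\bibitem{LR} P.~Le~Doussal and L.~Radzihovsky. Anomalous elasticity, fluctuations and disorder in elastic membranes. \emph{Ann. Physics} 392 (2018), 340--410.

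\bibitem{NP} D.~R.~Nelson and L.~Peliti. Fluctuations in membranes with crystalline and hexatic order. \emph{J. Physique} 48 (1987), 1085--1092.

\bibitem{No} V.~V.~Novozhilov. \emph{The Theory of Thin Shells}. Noordhoff, Groningen, 1959.

\bibitem{SW} B.~Simon and T.~Wolff. Singular continuous spectrum under rank one perturbations and localization for random Hamiltonians. \emph{Comm. Pure Appl. Math.} 39 (1986), 75--90.

\bibitem{We} F.~Wegner. Bounds on the density of states in disordered systems. \emph{Z. Phys. B} 44 (1981), 9--15.

\end{thebibliography}
}

\end{document}
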